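\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pu}{\mathbb{P}^1}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}

\title[The quiver description of $\Hilb^c(X_n)$]
{A direct proof of the quiver description\\ of the Hilbert schemes of points of
$\Ol_{\Pu}(-n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05; 14D20; 16G20}
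\keywords{Hilbert schemes of points, quiver varieties, ADHM data, tautological
bundles, matrix pencils}

\begin{document}

\begin{abstract}
Bartocci, Bruzzo, Lanza and Rava identified the Hilbert scheme of points of the
total space of $\Ol_{\Pu}(-n)$ with a connected component of a quiver variety,
and later showed that there are no other components. We give a short proof of
both results, valid at the level of schemes. Multiplication by sections of line
bundles maps a frame bundle over the Hilbert scheme to the space of
representations, and one matrix identity, used twice, shows that this map is an
isomorphism onto the semistable locus. No monads, framed sheaves or transition
functions are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $n\geq1$, let $X_n$ be the total space of the line bundle $\Ol_{\Pu}(-n)$.
Its finite subschemes of length $c$ are parameterized by the Hilbert scheme
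$\Hilb^c(X_n)$, a smooth irreducible variety of dimension $2c$ \cite{Fog}.
Bartocci, Bruzzo, Lanza and Rava \cite{BBLR} described this variety in terms of
representations of a framed quiver with relations. The purpose of this paper is
to derive their description from the definition of the Hilbert scheme by
elementary linear algebra.

\subsection{Motivations and earlier work}
The model for such descriptions is the affine plane. A finite subscheme
$Z\subset\C^2$ is determined by the action of the two coordinates on
$H^0(\Ol_Z)$ and by the cyclic vector $1$ \cite[Theorem 1.9]{Nak}. Kuznetsov
\cite{Kuz} treated the minimal resolutions of Kleinian singularities, which
include $X_2$, and obtained Nakajima quiver varieties. For $n\neq2$ the quiver
attached to $X_n$ is not a double, so the general theory of Nakajima varieties
does not apply.

The proof in \cite{BBLR} starts from the monad description of framed sheaves on
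Hirzebruch surfaces \cite{BBR}. The monads are brought to normal form on $c+1$
open sets, and the transition functions are computed and matched with those of a
space of matrices. A further argument compares that space with the semistable
locus and shows it to be a connected component. The absence of other components
was proved in \cite{BBLR2}, by means of an augmented quiver, an action of
$\operatorname{SO}(2,\C)$, and an induction along a sequence of subspaces. The
extension to nested Hilbert schemes in \cite{BLS} also rests on monads. We know
of no other proof for general $n$.

\subsection{Contents of the paper}
We prove the following statement, whose notation is explained in
Section~\ref{sec:background}.

\begin{thm*}
Let $n,c\geq1$, $\vec v_c=(c,c)$ and $\vartheta_c=(2c,-2c+1)$. There is an
isomorphism of schemes
\[
\Hilb^c(X_n)\simeq
\Rep(B_n^{\mathrm{fr}},\vec v_c,1)^{ss}_{\vartheta_c}
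/\!/_{\!\vartheta_c}\,\GL(c,\C)\times\GL(c,\C).
\]
The quotient is smooth and irreducible, and the framing maps
$f_1,\dots,f_{n-1}$ vanish identically on the semistable locus.
\end{thm*}

In particular, the equations $f_1=\dots=f_{n-1}=0$ define an irreducible
connected component isomorphic to $\Hilb^c(X_n)$, which is
\cite[Theorem 4.5]{BBLR}. This component is the whole quotient, which is the
main result of \cite{BBLR2}.

There are two simplifications. In Section~\ref{sec:adhm} we write down the
comparison morphism globally. Being an isomorphism is local on the target, so
nothing has to be glued. In Section~\ref{sec:main} we show that the pencil of a
semistable representation is regular. A singular square pencil has both a left
and a right null vector, and placing the identity \eqref{eq:key} between them
leads at once to a destabilizing subrepresentation. Both steps are uniform
in~$n$.

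Several ingredients come from earlier work. Kuznetsov \cite[\S4]{Kuz} attaches a
representation to a subscheme by taking sections of tautological bundles over
it, and we do the same. The reduction to the plane where a member of the pencil
is invertible is taken from \cite{BBLR}, and our Lemma~\ref{lem:solve} is a
variant of Lemma 3.4 there. Null vectors of least degree go back to Kronecker
(see \cite[Ch.~XII]{Gan}), and the first case in the proof of
Proposition~\ref{prop:regular} is an argument of \cite{BBLR,BBLR2}.
Lemma~\ref{lem:trace} and its proof by traces are due to Nakajima
\cite[Proposition 2.8 and its proof]{Nak}. All of these are proved here, the
last in Appendix~\ref{app}. The only results we quote are the existence of the
Hilbert scheme and of the GIT quotient, and Fogarty's theorem.

\subsection{Scope of the method}
The stability parameter enters only through conditions (Q2) and (Q3) below, so
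it may be replaced by any parameter that gives the same conditions. The rank of
the framing must be one, both in Lemma~\ref{lem:trace} and in
Proposition~\ref{prop:regular}. We make no claim about sheaves of higher rank.

\section{Background material}\label{sec:background}

Schemes are of finite type over $\C$, and $R$ always denotes a finitely
generated commutative $\C$-algebra. We describe morphisms by their effect on
$R$-points. The elements of $R^c$ are written as \emph{rows}, so matrices act on
them from the right.

\subsection*{The surface}
Let $L$ be the pullback of $\Ol_{\Pu}(1)$ to $X_n$, let $x_1,x_2\in H^0(L)$ be
the homogeneous coordinates of $\Pu$, and let $y\in H^0(L^{-n})$ be the
tautological section. We set
\[
y_q=x_1^{q-1}x_2^{n-q}y\in H^0(L^{-1})\quad(1\leq q\leq n),
\qquad x(t)=x_1+tx_2\quad(t\in\C).
\]
The open set $U_t=\{x(t)\neq0\}$ is the complement of a fibre of $X_n\to\Pu$,
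and different values of $t$ give different fibres. It is an affine plane with
coordinates $\xi=x_2/x(t)$ and $\eta=x(t)^ny$. On it we have
\begin{equation}\label{eq:sections}
x_1/x(t)=1-t\xi,\qquad x_2/x(t)=\xi,\qquad
x(t)\,y_q=(1-t\xi)^{q-1}\xi^{n-q}\eta .
\end{equation}

An $R$-point of $\Hilb^c(X_n)$ is a closed subscheme
$Z\subset X_n\times\Spec R$ that is finite and flat of degree $c$ over $R$
\cite{Gro}. Fogarty's theorem \cite{Fog} says that the Hilbert scheme of $c$
points of a smooth connected projective surface is smooth and connected, of
dimension $2c$. Since $X_n$ is open in a Hirzebruch surface, $\Hilb^c(X_n)$ is
smooth and irreducible.

\subsection*{The quiver}
The framed quiver of \cite{BBLR} has vertices $0,1,\infty$. It has two arrows
$0\to1$, $n$ arrows $1\to0$, one arrow $0\to\infty$ and $n-1$ arrows
$\infty\to0$. We place copies $V_0,V_1$ of the space of columns of length $c$ at
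the vertices $0,1$, and $\C$ at $\infty$. The arrows are then represented, in
the order listed, by $c\times c$ matrices $A_1,A_2$ and $C_1,\dots,C_n$, a row
$e$, and columns $f_1,\dots,f_{n-1}$. The relations defining the algebra
$B_n^{\mathrm{fr}}$ read
\begin{equation}\tag{Q1}
\begin{cases}
A_1C_1A_2=A_2C_1A_1&\text{if }n=1,\\[2pt]
A_1C_q=A_2C_{q+1},\quad C_qA_1+f_qe=C_{q+1}A_2\quad(1\leq q<n)&\text{if }n\geq2.
\end{cases}
\end{equation}
They cut out the affine scheme $\Rep=\Rep(B_n^{\mathrm{fr}},\vec v_c,1)$. An
element $(\phi_0,\phi_1)$ of $G=\GL(c,\C)\times\GL(c,\C)$ acts by
\[
(A_i,\,C_q,\,e,\,f_q)\longmapsto
(\phi_1A_i\phi_0^{-1},\ \phi_0C_q\phi_1^{-1},\ e\phi_0^{-1},\ \phi_0f_q).
\]

A \emph{subrepresentation} of a closed point of $\Rep$ is a pair $S=(S_0,S_1)$
of subspaces $S_i\subseteq V_i$ with $A_1S_0+A_2S_0\subseteq S_1$ and
$C_qS_1\subseteq S_0$ for all $q$. Its weight is
\[
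\vartheta_c\cdot(\dim S_0,\dim S_1)=2c(\dim S_0-\dim S_1)+\dim S_1 .
\]
The point is \emph{semistable} if the weight is at most $0$ whenever $eS_0=0$,
and at most $\vartheta_c\cdot\vec v_c=c$ whenever $S_0$ contains every $f_q$.
Since $0\leq\dim S_1\leq c$, this means that every subrepresentation satisfies:
\begin{itemize}
\item[(Q2)] if $S\neq0$ and $eS_0=0$, then $\dim S_0<\dim S_1$;
\item[(Q3)] if $f_1,\dots,f_{n-1}\in S_0$, then $\dim S_0\leq\dim S_1$.
\end{itemize}
For $n=1$ the hypothesis of (Q3) is empty. By King's criterion \cite{King},
adapted to framings as in \cite[p.~261]{CB}, these points are the semistable
points of geometric invariant theory. They define a $G$-invariant open subscheme
$\cR=\Rep^{ss}_{\vartheta_c}$, and the GIT quotient
$\cR/\!/_{\!\vartheta_c}G$ is a categorical quotient of $\cR$
\cite[Theorem 1.10]{GIT}.

\subsection*{The basic identity}
Consider the pencil $A(\lambda)=A_1+\lambda A_2$. Define columns $g_q=A_2f_q$
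for $q<n$ and $g_n=A_1f_{n-1}$, with $g_1=0$ when $n=1$. Then (Q1) implies
\begin{equation}\label{eq:key}
A(\lambda)\,C_qA_2-A_2C_q\,A(\lambda)=g_qe\qquad(1\leq q\leq n).
\end{equation}
Indeed, the left-hand side equals $A_1C_qA_2-A_2C_qA_1$. This is zero for $n=1$,
while for $n\geq2$
\begin{align*}
A_1C_qA_2&=A_2C_{q+1}A_2=A_2C_qA_1+A_2f_qe\qquad(q<n),\\
A_1C_nA_2&=A_1C_{n-1}A_1+A_1f_{n-1}e=A_2C_nA_1+A_1f_{n-1}e .
\end{align*}
For each $q$, equation \eqref{eq:key} has the form of the ADHM equation of the
blown-up plane (see \cite{NY}). The case where all $f_q$ vanish appears in the
proof of \cite[Lemma 3.5]{BBLR}.

\section{ADHM data}\label{sec:adhm}

For an $R$-point $Z$ of $\Hilb^c(X_n)$, the $R$-modules
\[
M_0=H^0(Z,\Ol_Z),\qquad M_1=H^0(Z,L^{-1}|_Z)
\]
are locally free of rank $c$, and their formation commutes with base change.
They define two vector bundles on $\Hilb^c(X_n)$. Let $\cF$ be the bundle of
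pairs of frames. Its $R$-points are the triples $(Z,\kappa_0,\kappa_1)$, where
$\kappa_i\colon M_i\to R^c$ are isomorphisms. It is a Zariski locally trivial
principal $G$-bundle over $\Hilb^c(X_n)$, for the action
$\kappa_i\mapsto\kappa_i(\,\cdot\,)\phi_i^{-1}$.

Given such a triple, let $A_i$ and $C_q$ be the matrices of multiplication by
$x_i$ and $y_q$. That is, for $h\in M_0$ and $\sigma\in M_1$, we set
\[
\kappa_1(\sigma)A_i=\kappa_0(x_i\sigma),\qquad
\kappa_0(h)C_q=\kappa_1(y_qh),\qquad e=\kappa_0(1),\qquad f_q=0 .
\]
The relations (Q1) hold because multiplication is commutative and
$x_1y_q=x_2y_{q+1}$. We obtain a $G$-equivariant morphism
\[
\Phi\colon\cF\longrightarrow\Rep .
\]
For $t\in\C$, let $\cR_t\subseteq\cR$ be the open subscheme where $A(t)$ is
invertible.

\begin{thm}\label{thm:adhm}
The morphism $\Phi$ is an isomorphism of $\cF$ onto $\bigcup_{t\in\C}\cR_t$.
\end{thm}

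We shall check this on the closed subschemes $\cR_t'\subset\cR_t$ defined by
$A(t)=\one$, which turn out to be copies of the space of ADHM data for the
plane. A \emph{word} in two matrices $b,d$ is a product, possibly empty, of
copies of $b$ and $d$. Let $\cT$ be the scheme whose $R$-points are the triples
$(b,d,e)$, where $b,d$ are commuting $c\times c$ matrices, $e$ is a row, and the
rows $ew$ generate $R^c$ as $w$ runs over all words in $b,d$.

\begin{prop}\label{prop:slice}
The formulas
\begin{equation}\label{eq:normal}
A_1=\one-tb,\qquad A_2=b,\qquad C_q=(\one-tb)^{q-1}b^{n-q}d ,
\end{equation}
together with $f_1=\dots=f_{n-1}=0$, define an isomorphism $\cT\to\cR'_t$.
\end{prop}

The proof uses two lemmas, neither of which involves stability. Put
$\gamma_q=\binom{n-1}{q-1}t^{n-q}$.

\begin{lemma}\label{lem:solve}
For an $R$-point of $\Rep$ with $A(t)=\one$, set $b=A_2$,
$d=\sum_q\gamma_qC_q$ and $g=\sum_q\gamma_qg_q$. Then $(b,d)$ is the unique pair
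of matrices satisfying \eqref{eq:normal}, and $[d,b]=ge$.
\end{lemma}

\begin{proof}
The matrices $A_1=\one-tb$ and $A_2=b$ commute. With $m_q=A_1^{q-1}A_2^{n-q}$ we
have $\sum_p\gamma_pm_p=A(t)^{n-1}=\one$, which gives uniqueness. Iterating
$A_1C_q=A_2C_{q+1}$ yields $A_1^{p-q}C_q=A_2^{p-q}C_p$ for $q\leq p$. After
multiplication by $A_1^{q-1}A_2^{n-p}$ this becomes $m_pC_q=m_qC_p$, an equation
symmetric in $p$ and $q$. Hence
\[
C_q=\sum_p\gamma_pm_pC_q=m_q\sum_p\gamma_pC_p=m_qd .
\]
Finally, \eqref{eq:key} at $\lambda=t$ says that $[C_q,b]=g_qe$, so $[d,b]=ge$.
\end{proof}

\begin{lemma}[Nakajima]\label{lem:trace}
Let $b,d$ be $c\times c$ matrices over $R$ such that $[d,b]=ge$ for a column $g$
and a row $e$. Then $ewg=0$ for every word $w$ in $b,d$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
Start from an $R$-point of $\cT$. The matrices \eqref{eq:normal} commute with
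each other and satisfy $A_1C_q=A_2C_{q+1}$, so (Q1) holds. As $\cR$ is open, we
may check semistability for $R=\C$. Since $A(t)=\one$, every subrepresentation
has $S_0\subseteq S_1$, which gives (Q3). If the dimensions are equal, then
$S_0=S_1$ is preserved by $b=A_2$ and by $d=\sum_q\gamma_qC_q$. If also
$eS_0=0$, then all the rows $ew$ annihilate $S_0$, so $S=0$. This gives (Q2). We
thus have a morphism $\cT\to\cR_t'$, and it is injective on $R$-points by
Lemma~\ref{lem:solve}.

Now take an $R$-point of $\cR'_t$, and define $b,d,g$ as in
Lemma~\ref{lem:solve}. Reduce modulo any maximal ideal of $R$, and consider the
subspace
\begin{equation}\label{eq:K}
K=\bigcap_w\ker(ew).
\end{equation}
It is preserved by $b$ and $d$. By \eqref{eq:normal}, the pair $(K,K)$ is a
subrepresentation with $eK=0$, so $K=0$ by (Q2). The rows $ew$ therefore
generate $R^c$, by Nakayama's lemma. Lemma~\ref{lem:trace} now gives $g=0$, and
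so $(b,d,e)$ is an $R$-point of $\cT$. Since the matrices \eqref{eq:normal}
commute,
\[
f_qe=C_{q+1}A_2-C_qA_1=A_2C_{q+1}-A_1C_q=0 .
\]
Hence $f_q\,ew=0$ for every word $w$. As the rows $ew$ generate $R^c$, we get
$f_q=0$. This proves surjectivity on $R$-points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adhm}]
Let $\cF_t\subseteq\cF$ be the open subscheme where $A(t)$ is invertible, and
let $\cF_t'\subset\cF_t$ be defined by $A(t)=\one$. The matrix $A(t)$ represents
multiplication by $x(t)$ from $M_1$ to $M_0$. Since $Z$ is affine, this map is
invertible exactly when $Z\subset U_t\times\Spec R$. Every finite subset of
$X_n$ lies in some $U_t$, so the $\cF_t$ cover $\cF$.

On $\cF_t'$ the frame $\kappa_1$ is determined by
$\kappa_1(\sigma)=\kappa_0(x(t)\sigma)$. An $R$-point of $\cF'_t$ is therefore
an ideal $I\subset R[\xi,\eta]$ together with an $R$-linear isomorphism
$\kappa_0\colon R[\xi,\eta]/I\to R^c$. This is the same as an $R$-point of
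$\cT$. In one direction, $b$ and $d$ are the matrices of multiplication by $\xi$
and $\eta$, and $e=\kappa_0(1)$. In the other, the surjection
$h\mapsto e\,h(b,d)$ has an ideal $I$ as its kernel and induces $\kappa_0$. By
\eqref{eq:sections}, under this identification $\Phi|_{\cF_t'}$ is given by
\eqref{eq:normal}. So $\Phi$ maps $\cF_t'$ isomorphically onto $\cR_t'$, by
Proposition~\ref{prop:slice}.

The second factor of $G$ acts on $A(t)$ by left multiplication. Its action thus
gives isomorphisms
\[
\GL(c,\C)\times\cF_t'\simeq\cF_t,\qquad \GL(c,\C)\times\cR_t'\simeq\cR_t,
\]
each with inverse $p\mapsto(A(t),A(t)^{-1}\cdot p)$. By equivariance, $\Phi$
maps $\cF_t$ isomorphically onto $\cR_t$. The theorem follows, because the
$\cF_t$ cover $\cF$ and $\Phi^{-1}(\cR_t)=\cF_t$.
\end{proof}

\section{Hilbert schemes as quiver varieties}\label{sec:main}

\subsection{The main result}
The theorem of the Introduction is contained in the following one.

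\begin{thm}\label{thm:main}
For all $n,c\geq1$, the morphism $\Phi$ is a $G$-equivariant isomorphism
$\cF\to\cR$, and it induces an isomorphism
$\Hilb^c(X_n)\simeq\cR/\!/_{\!\vartheta_c}G$. The schemes $\cR$ and
$\cR/\!/_{\!\vartheta_c}G$ are smooth and irreducible, and
$f_1=\dots=f_{n-1}=0$ on $\cR$.
\end{thm}

In view of Theorem~\ref{thm:adhm}, the point is to show that the open sets
$\cR_t$ cover $\cR$.

\begin{prop}\label{prop:regular}
At every closed point of $\cR$ the pencil is regular, that is, the polynomial
$\det A(\lambda)$ is not zero.
\end{prop}

\begin{proof}
Suppose that $\det A(\lambda)=0$. Choose a nonzero column $v$ and a nonzero row
$u$ with entries in $\C[\lambda]$, each of least possible degree, such that
\[
A(\lambda)v=0,\qquad uA(\lambda)=0 .
\]
The equation $A_1v=-\lambda A_2v$ shows that $A_2$ annihilates the leading
coefficient of $v$, so that $\deg(A_2v)<\deg v$ (with $\deg0=-\infty$). In the
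same way $\deg(uA_2)<\deg u$. Multiply \eqref{eq:key} by $u$ on the left and by
$v$ on the right. This gives
\[
(ug_q)(ev)=0\quad\text{in }\C[\lambda]\qquad(1\leq q\leq n).
\]
Hence either $ev=0$, or $ug_q=0$ for all $q$.

\emph{Suppose that $ev=0$.} Then \eqref{eq:key} gives $A(\lambda)\,C_qA_2v=0$,
so $C_qA_2v=0$ by the minimality of $\deg v$. Let $S_0$ be the span of the
coefficients of $v$. From $A_1v=-\lambda A_2v$ we get $A_1S_0=A_2S_0$; call this
space $S_1$. Then $C_qS_1=0$ for all $q$, so $(S_0,S_1)$ is a subrepresentation,
and $eS_0=0$. Since $A_2$ annihilates the leading coefficient of $v$, we have
$\dim S_1<\dim S_0$. This contradicts (Q2).

\emph{Suppose that $ug_q=0$ for all $q$.} We argue in the same way with rows.
Now \eqref{eq:key} gives $uA_2C_q\,A(\lambda)=0$, so $uA_2C_q=0$ by the
minimality of $\deg u$. Let $T_1$ be the span of the coefficients of $u$, and
put $T_0=T_1A_1=T_1A_2$. As before, $T_0C_q=0$ for all $q$ and
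$\dim T_0<\dim T_1$. Moreover $T_0f_q=0$ for $q<n$, because $uA_2f_q=ug_q=0$.
The annihilators $S_i=T_i^{\perp}\subseteq V_i$ therefore form a
subrepresentation with $f_1,\dots,f_{n-1}\in S_0$ and $\dim S_0>\dim S_1$. This
contradicts (Q3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:regular} and Theorem~\ref{thm:adhm}, $\Phi$ is an
equivariant isomorphism onto $\cR$. In particular, the $f_q$ vanish on $\cR$.
The map $\cF\to\Hilb^c(X_n)$ is a locally trivial principal bundle, hence a
categorical quotient. Categorical quotients are unique, so
$\Hilb^c(X_n)\simeq\cR/\!/_{\!\vartheta_c}G$. Finally, $\Hilb^c(X_n)$ and $G$
are smooth and irreducible, and therefore so is $\cF\simeq\cR$.
\end{proof}

Since $\cR$ is smooth, the result is the same if $\Rep$ is given its reduced
structure.

\subsection{Comparison with the original ADHM data}
In \cite{BBLR} the ADHM data form the variety $P^n(c)$ of tuples
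$(A_1,A_2;C_1,\dots,C_n;e)$ that satisfy (Q1) with all $f_q=0$, have a regular
pencil, and meet the following condition.
\begin{itemize}
\item[(P3)] No nonzero $v\in\ker e$ solves
\[
(\lambda_2A_1+\lambda_1A_2)v=0,\qquad C_1A_2v=-\mu_1v,\qquad
C_nA_1v=(-1)^n\mu_2v
\]
for any $[\lambda_1,\lambda_2]\in\Pu$ and $\mu_1,\mu_2\in\C$ with
$\lambda_1^n\mu_1+\lambda_2^n\mu_2=0$.
\end{itemize}
We did not need this condition, but \cite[Theorem 3.1]{BBLR} is also a
consequence of Theorem~\ref{thm:main}.

\begin{cor}
One has $P^n(c)=\cR$. Hence $P^n(c)$ is a principal $G$-bundle over
$\Hilb^c(X_n)$.
\end{cor}

\begin{proof}
Both varieties are $G$-invariant and consist of points of $\Rep$ with all
$f_q=0$ and a regular pencil. It suffices to compare them at such a point with
$A(t)=\one$ for some $t$. By Lemma~\ref{lem:solve} the point has the form
\eqref{eq:normal}, with $[d,b]=0$. By Proposition~\ref{prop:slice} it is
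semistable if and only if the space $K$ of \eqref{eq:K} is zero. As $b$ and $d$
commute, this means that they have no common eigenvector in $\ker e$.

Note that $C_1A_2=dA_2^n$ and $C_nA_1=dA_1^n$. A common eigenvector
$v\in\ker e$, with $A_iv=\alpha_iv$ and $dv=\delta v$, violates (P3) for
$[\lambda_1,\lambda_2]=[\alpha_1,-\alpha_2]$, $\mu_1=-\alpha_2^n\delta$ and
$\mu_2=(-\alpha_1)^n\delta$. Conversely, let $v$ violate (P3). The first
equation reads $\lambda_2v+(\lambda_1-t\lambda_2)bv=0$. It forces
$\lambda_1\neq t\lambda_2$, so $v$ is an eigenvector of $b$. Thus
$A_iv=\alpha_iv$ with $\alpha_1+t\alpha_2=1$. One of the $\alpha_i$ is nonzero,
and so one of the other two equations makes $v$ an eigenvector of $d$.
\end{proof}

\subsection{Comparison with Nakajima quiver varieties}
For $n=2$ the relations (Q1) are
\[
A_2C_2-A_1C_1=0,\qquad C_1A_1-C_2A_2+f_1e=0 .
\]
These are the moment map equations for the framed double of the affine Dynkin
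quiver $A_1^{(1)}$, whose two arrows are represented by $A_2,C_1$ and their
opposites by $C_2,A_1$. Theorem~\ref{thm:main} therefore gives the following
result of \cite{Kuz} (see also \cite[Corollary 4.12]{BBLR}), with no appeal to
the connectedness theorem of \cite{CB}.

\begin{cor}
The Nakajima quiver variety of type $A_1^{(1)}$ with dimension vector $(c,c)$,
framing $(1,0)$, complex parameter $0$ and stability parameter $\vartheta_c$ is
isomorphic to $\Hilb^c(X_2)$.\qed
\end{cor}

\appendix
\section{Proof of Lemma~\ref{lem:trace}}\label{app}

We give Nakajima's argument, which works over any commutative $\C$-algebra. Let
$w$ be a word of length $m\geq0$, and assume the assertion for all shorter
words. If $w'$ has length less than $m$, then
\[
ew'[d,b]\,w''=(ew'g)\,ew''=0
\]
for every word $w''$. Hence the row $ew$ does not change when the letters of $w$
are permuted. Suppose that $d$ occurs $i$ times and $b$ occurs $j$ times in $w$.
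Then
\[
0=\tr\,[d,\,d^{\,i}b^{\,j+1}]
=\sum_{k=0}^{j}\tr\bigl(d^{\,i}b^{\,k}\,ge\,b^{\,j-k}\bigr)
=\sum_{k=0}^{j}e\,b^{\,j-k}d^{\,i}b^{\,k}\,g
=(j+1)\,ewg .
\]
Since $j+1$ is invertible in $R$, we conclude that $ewg=0$.\qed

\end{document}
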